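\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Data}{X^{(n)}}
\newcommand{\hga}{\hat\gamma_n}
\newcommand{\Kn}{\mathcal K_n}
\newcommand{\hKn}{\widehat{\mathcal K}_n}
\newcommand{\cC}{\mathcal C}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\Nor}{\mathrm{N}}

\begin{document}
\title{A necessary and sufficient condition for empirical Bayes posterior concentration, with applications to Dirichlet process mixtures}
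\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general theorem of \citet{DRRS} on data-dependent priors requires a transformation between the priors, a covering of the set of hyperparameters and tests against perturbed likelihoods. We prove a theorem that needs none of the three. The hyperparameter ranges over an arbitrary set, the testing condition bears on the model alone, and upper bounds on prior masses are replaced by upper bounds on Shtarkov integrals of marginal likelihoods. The resulting rate cannot be improved in general. For iid observations and the Hellinger loss we then find the exact condition. Given a sieve, concentration holds uniformly in the truth, and survives when prior mass is moved onto the truth, if and only if the maximal log marginal likelihood exceeds the true log-likelihood by $O(n\epsilon_n^2)$ at most, with exponentially high probability. We apply the general theorem to Dirichlet process mixtures with any kernel, when the whole base measure is chosen from the data. As a by-product, the squared Hellinger error of the maximum likelihood estimator, in any model for independent observations, is bounded by a universal multiple of $(1+\text{minimax regret})/n$.
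\end{abstract}

\noindent{\bf Short title} A criterion for empirical Bayes posterior concentration.

\section{Introduction}\label{sec:intro}

The hyperparameters of a prior are often estimated from the very data that enter the likelihood. Given a model $(\P^{(n)}_\theta,\,\theta\in\Theta)$ and priors $\pi(\cdot\mid\gamma)$, $\gamma\in\Gamma$, one computes a statistic $\hga$ and reports the empirical Bayes posterior $\pi(\cdot\mid\Data,\hga)$. In mixture models, $\hga$ may be a location and a scale, as in \citet{RG}, or an entire base measure, as in \citet{MBJ}. For a fixed prior, rates of concentration follow from the prior mass and testing conditions of \citet{GGV} and \citet{GV}. Their proof exchanges the integral over the prior with the expectation over the data, and this step is lost when the prior depends on the data.

The first general theorem on rates for such posteriors is due to \citet{DRRS}, following the work of \citet{PRS} on consistency. They cover a set $\Kn\subset\R^d$ containing $\hga$ by small balls and construct maps $\psi_{\gamma,\gamma'}$ that carry one prior to another. They then require tests that are powerful against the supremum, over each ball, of the likelihoods at $\psi_{\gamma,\gamma'}(\theta)$. \citet{RS} use the same three ingredients, with exponentially many balls, to obtain oracle rates for the maximum marginal likelihood estimator (MMLE). \citet{ZG} avoid perturbed likelihoods for the MMLE when $\Gamma$ is countable or when $\gamma$ enters only through the weights of a mixture of fixed priors. \citet{OFJL} use a R\'enyi entropy condition on the priors, in a theory that covers tempered likelihoods but not the ordinary one.

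One would like the conditions of \citet{GV}, imposed uniformly in $\gamma$, to be enough. In this paper we show that they are not, and we determine what has to be added.

In Section~\ref{sec:gene}, we prove a general theorem in which $\Kn$ is an arbitrary set and no transformation, covering of $\Kn$ or perturbed likelihood appears. The numerator of the posterior is controlled through two set functions, which we call capacities and which reduce to the prior mass when there is a single prior. In Section~\ref{sec:iff}, for iid observations and the Hellinger loss, we weaken the main capacity condition to one that is also necessary, and we show by examples that the other hypotheses cannot be replaced by their fully Bayesian versions. For a single prior, necessary and sufficient conditions of another kind were given by \citet{Barron}. Section~\ref{sec:DPM} treats Dirichlet process mixtures. The kernel is only assumed measurable and the base measure may be any function of the data between two wide bounds, whereas \citet{DRRS} treat Gaussian and uniform kernels with one or two estimated parameters.

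Our proofs compare the sample with a replicate. This device goes back to \citet{VC}; see \citet{Catoni} and \citet{GSZ} for priors that are symmetric functions of a double sample, and \citet{RST} for dependent data. Here the replicate is drawn from the parameter under test, not from the truth, and the symmetric object is the maximal marginal likelihood. The capacities are integrals of the type introduced by \citet{Shtarkov}. \citet{GM} bound excess risks by such integrals, computed in an auxiliary model built from the true distribution.

Two limits of the results should be stated. For dependent observations we only use separation in conditional Hellinger distance, and Proposition~\ref{prop:ex}(c) shows that arbitrary tests would not do. Necessity is proved in the iid case only. Most proofs are in Section~\ref{sec:proofs}, and the examples are constructed in the Appendix.

\paragraph{Notations and context.}
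We observe $\Data=(X_1,\dots,X_n)$, where $X_i$ lies in a Polish space carrying a $\sigma$-finite measure $\mu_i$, and we put $\mu=\otimes_i\mu_i$. Under $\theta$, the variable $X_i$ has a jointly measurable conditional density $p_{\theta,i}(\cdot\mid x_{<i})$ given the past, so the likelihood is $p^{(n)}_\theta(x)=\prod_ip_{\theta,i}(x_i\mid x_{<i})$. The observations are called independent if these densities do not depend on $x_{<i}$. The index $0$ refers to the true parameter $\theta_0$, which is adjoined to $\Theta$ if necessary. We write
\[
m_\gamma(B;x)=\int_Bp^{(n)}_\theta(x)\,\dd\pi(\theta\mid\gamma),\qquad m_\gamma(x)=m_\gamma(\Theta;x),\qquad \pi(B\mid x,\gamma)=\frac{m_\gamma(B;x)}{m_\gamma(x)} .
\]
The posteriors considered are assumed to be well defined, and subsets of $\Theta$ and suprema over $\gamma$ to be measurable. For suprema this holds, up to completion, when $\gamma$ ranges over a Borel subset of a Polish space and $\pi$ is a Markov kernel.

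Let $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$ and
\[
H_x^2(\theta,\theta')=\sum_{i=1}^nh^2\big(p_{\theta,i}(\cdot\mid x_{<i}),\,p_{\theta',i}(\cdot\mid x_{<i})\big).
\]
For independent observations, $h_n=H_x/\sqrt n$ is the usual average Hellinger distance. The number of $d$-balls of radius $\epsilon$ needed to cover $B$ is $D(\epsilon,B,d)$. Given a rate $\epsilon_n$, let $\bar B_n$ be the set of $\theta$ such that $\log(p_0^{(n)}/p_\theta^{(n)})$ has mean and variance at most $n\epsilon_n^2$ under $\P_0$. By Lemma~10 of \citet{GV}, for each fixed $\gamma$,
\begin{equation}\label{eq:GV}
\P_0\big(m_\gamma(\Data)<e^{-2n\epsilon_n^2}\,\pi(\bar B_n\mid\gamma)\,p_0^{(n)}(\Data)\big)\le (n\epsilon_n^2)^{-1}.
\end{equation}

\section{General result for arbitrary sets of hyperparameters}\label{sec:gene}

Let $\Kn\subset\Gamma$ be any non-random set and let $b_n:\Kn\to(0,\infty)$ be a weight. The weight allows conditions in the form of ratios of prior masses. Unless we say otherwise, $b_n\equiv1$.

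We attach to each $X_i$ a replicate $Y_i$, drawn from the same conditional law. The pair has density
\[
p_\theta^{(n)}(x,y)=\prod_{i=1}^np_{\theta,i}(x_i\mid x_{<i})\,p_{\theta,i}(y_i\mid x_{<i}).
\]
For $B\subset\Theta$, put
\[
\bar m(B;x)=\sup_{\gamma\in\Kn}\frac{m_\gamma(B;x)}{b_n(\gamma)},\qquad
\bar m(B;x,y)=\sup_{\gamma\in\Kn}\frac1{b_n(\gamma)}\int_Bp_\theta^{(n)}(x,y)\,\dd\pi(\theta\mid\gamma).
\]
The \emph{capacities} of $B$ are
\begin{equation}\label{eq:cap}
\cC_1(B)=\int\bar m(B;x)\,\dd\mu(x),\qquad
\cC_2(B)=\sup_W\iint W(x,y)\,\bar m(B;x,y)\,\dd\mu(x)\dd\mu(y),
\end{equation}
where $W$ ranges over the functions
\begin{equation}\label{eq:W}
W(x,y)=\prod_{i=1}^n\{1+w_i(y_i\mid x_{<i})-w_i(x_i\mid x_{<i})\},\qquad w_i\text{ measurable},\quad |w_i|\le\tfrac12 .
\end{equation}
For independent observations the weights $W$ play no role:
\begin{equation}\label{eq:capind}
\cC_2(B)=\iint\bar m(B;x,y)\,\dd\mu(x)\dd\mu(y).
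\end{equation}
Indeed, $\bar m(B;x,y)$ is then invariant under each exchange $x_i\leftrightarrow y_i$, so the factors of $W$ can be replaced by $1$ in the order $i=n,\dots,1$.

Both capacities are monotone and countably subadditive, and neither involves a test. Since $\iint Wp_\theta^{(n)}\,\dd\mu\,\dd\mu=1$ for every $W$ and $\theta$,
\begin{equation}\label{eq:order}
\sup_{\gamma\in\Kn}\frac{\pi(B\mid\gamma)}{b_n(\gamma)}\le\cC_1(B)\le\cC_2(B)\le\sum_{\gamma\in\Kn}\frac{\pi(B\mid\gamma)}{b_n(\gamma)} .
\end{equation}

Our testing condition does not involve the priors. Fix an event $\Omega_n$ with $\P_0(\Omega_n)\to1$. For independent observations we take the whole sample space.

\begin{Def}\label{def:sep}
A set $B\subset\Theta$ is \emph{$t$-separated} from $\theta_0$ if one of the following holds.
\begin{itemize}
\item[(H)] There is $\theta_1$ such that, for all $x\in\Omega_n$ and $\theta\in B$,
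\[
H_x^2(\theta_1,\theta_0)\ge64t,\qquad H_x(\theta,\theta_1)\le H_x(\theta_1,\theta_0)/12 .
\]
\item[(T)] The observations are independent and there are tests $\phi_I(x_I)\in[0,1]$, $I\subset\{1,\dots,n\}$, where $x_I=(x_i)_{i\in I}$, whose average $\phi(x)=2^{-n}\sum_I\phi_I(x_I)$ satisfies
\[
\E_0[\phi]\le e^{-8t},\qquad\sup_{\theta\in B}\E_\theta[1-\phi]\le e^{-8t}.
\]
\end{itemize}
\end{Def}

Condition (H) holds for small Hellinger balls away from $\theta_0$. Condition (T) serves for other losses and asks for an ordinary test that looks at a random half of the sample. For iid data, any test based on $\lceil n/4\rceil$ observations provides one, with errors increased by at most $e^{-n/8}$, by Hoeffding's inequality for the size of $I$.

Let $d$ be a loss function, $U_\epsilon=\{\theta:d(\theta_0,\theta)\le\epsilon\}$ and $S_{n,j}=U_{(j+1)\epsilon_n}\setminus U_{j\epsilon_n}$. For a constant $c_0>0$, define the random set
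\[
\hKn=\{\gamma\in\Kn:\ m_\gamma(\Data)\ge e^{-c_0n\epsilon_n^2}\,b_n(\gamma)\,p_0^{(n)}(\Data)\}.
\]
Our assumptions are the following, with $b_n$ arbitrary.

\medskip\noindent{\bf[B1]} $\P_0(\hga\in\hKn)\to1$.

\medskip\noindent{\bf[B2]} There are sets $\Theta_n\subset\Theta$ with
\begin{equation}\label{eq:sieve}
\cC_1(\Theta\setminus\Theta_n)=o(e^{-c_0n\epsilon_n^2})
\end{equation}
and constants $K,J_0>0$ such that, for all integers $j\ge J_0$, writing $t_j=Kj^2n\epsilon_n^2$,
\begin{itemize}
\item $\cC_2(S_{n,j}\cap\Theta_n)\le e^{t_j/2}$;
\item $S_{n,j}\cap\Theta_n$ is covered by at most $e^{t_j/2}$ sets that are $t_j$-separated from $\theta_0$.
\end{itemize}

\begin{Th}\label{th:gene}
Let $n\epsilon_n^2\to\infty$ and assume [B2]. Then, for every integer $J\ge J_0$ with $KJ^2>4c_0$,
\[
\E_0\Big[\sup_{\gamma\in\hKn}\pi(U_{J\epsilon_n}^c\mid\Data,\gamma)\Big]=o(1),
\]
where $\sup\emptyset=0$. If [B1] also holds, then $\E_0[\pi(U^c_{J\epsilon_n}\mid\Data,\hga)]=o(1)$.
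\end{Th}

When $\Kn$ is a single point and $b_n=\pi(\bar B_n)$, assumption [B1] follows from \eqref{eq:GV}, and by \eqref{eq:order} the capacity conditions are the prior mass conditions of \citet{GV}. The theorem rests on a bound for
\[
\Delta(B)=\int_{\Omega_n}\min\{p_0^{(n)}(x),\,\bar m(B;x)\}\,\dd\mu(x).
\]
It says that a set separated from $\theta_0$ in the model remains separated after maximization over the hyperparameter.

\begin{Prop}\label{prop:key}
If $B$ is $t$-separated from $\theta_0$, then $\Delta(B)\le2e^{-t}\,\cC_2(B)^{1/2}$, for every family of priors.
\end{Prop}

\begin{remark}\label{rem:B1}
Let $b_n\equiv1$. If $\pi(\bar B_n\mid\gamma^*)\ge e^{-cn\epsilon_n^2}$ for \emph{one} non-random $\gamma^*\in\Kn$, then \eqref{eq:GV} gives [B1] for the MMLE over $\Kn$. It also gives [B1] for any selection whose log marginal likelihood is within $O(n\epsilon_n^2)$ of the maximum. For other selections, [B1] with $c_0=2$ is what \citet{DRRS} deduce from their assumption [A1], with $b_n(\gamma)$ the mass of their Kullback--Leibler neighborhood under the prior at the center of the ball containing $\gamma$. In Section~\ref{sec:DPM} we obtain [B1] for all selections from a single $\gamma^*$.
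\end{remark}

\begin{remark}\label{rem:bounds}
Capacities can be bounded in several ways. For countable $\Kn$, \eqref{eq:order} bounds them by the mass of a hierarchical prior, which is the quantity used by \citet{ZG}. Suppose now that the observations are independent. If $Q^\theta_{\gamma_i,n}$ is the measure whose density is the supremum of $p^{(n)}_{\psi_{\gamma_i,\gamma}(\theta)}$ over the $i$th ball of a covering of $\Kn$, as in \citet{DRRS}, and $|Q^\theta_{\gamma_i,n}|$ is its total mass, then
\[
\cC_k(\Theta)\le\sum_i\int|Q^\theta_{\gamma_i,n}|^k\,\dd\pi(\theta\mid\gamma_i),\qquad k=1,2.
\]
So the masses of these measures suffice and no test against them is needed. When such tests are known, the bound $\Delta(B)\le\E_0[\phi]+\int(1-\phi)\,\bar m(B;\cdot)\,\dd\mu$ in \eqref{eq:basic} below gives back the argument of \citet{DRRS}. Finally, let $\Kn$ be a cube of $\R^d$ with side at least $1$, and let the marginal density $m_\gamma(x,y)$ of the replicated sample be positive and $C^1$ in $\gamma$. Morrey's inequality for $\gamma\mapsto m_\gamma(x,y)^{1/q}$, $q>d$, gives
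\[
\cC_2(\Theta)\le C_{d,q}\int_{\Kn}\Big(1+\iint\|\nabla_\gamma\log m_\gamma\|^q\,m_\gamma\,\dd\mu\,\dd\mu\Big)\dd\gamma .
\]
\end{remark}

For the Hellinger loss, the cost of using the data twice is explicit.

\begin{Cor}\label{cor:hell}
Let the observations be independent, $d=h_n$ and $n\epsilon_n^2\to\infty$. Assume [B1], \eqref{eq:sieve} and $\log D(\epsilon_n,\Theta_n,h_n)=O(n\epsilon_n^2)$. Then, for $J$ large enough,
\[
\E_0[\pi(U^c_{J\bar\epsilon_n}\mid\Data,\hga)]=o(1),\qquad\text{with}\quad\bar\epsilon_n^2=\epsilon_n^2+\frac{\log_+\cC_2(\Theta_n)}{n}.
\]
\end{Cor}

Taking Dirac masses as priors yields a result on maximum likelihood. The classical bounds for this estimator use bracketing entropy; see \citet{WS} and the discussion in \citet{BFR}.

\begin{Cor}\label{cor:mle}
Let the observations be independent, let $\theta_0\in\Theta$, and suppose that $S=\int\sup_{\theta\in\Theta}p_\theta^{(n)}\dd\mu$ is finite, so that $\log S$ is the minimax regret of the model. Any maximum likelihood estimator $\hat\theta$ satisfies
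\[
\P_0\big(nh_n^2(\hat\theta,\theta_0)>338\log(4S)+76t\big)\le e^{-t},\qquad t>0 .
\]
\end{Cor}

We now derive Theorem~\ref{th:gene} from Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:prkey}.

\begin{proof}[Proof of Theorem~\ref{th:gene}]
For $\gamma\in\hKn$ we have $\pi(B\mid\Data,\gamma)\le\min\{1,\,e^{c_0n\epsilon_n^2}\bar m(B;\Data)/p_0^{(n)}(\Data)\}$. Hence
\begin{equation}\label{eq:basic}
\E_0\Big[\sup_{\gamma\in\hKn}\pi(B\mid\Data,\gamma)\Big]\le\P_0(\Omega_n^c)+e^{c_0n\epsilon_n^2}\Delta(B).
\end{equation}
The set function $\Delta$ is countably subadditive and $\Delta\le\cC_1$. Intersect the covering sets in [B2] with $S_{n,j}\cap\Theta_n$. They remain $t_j$-separated, so Proposition~\ref{prop:key} gives
\[
\Delta(S_{n,j}\cap\Theta_n)\le e^{t_j/2}\cdot2e^{-t_j}e^{t_j/4}=2e^{-t_j/4}.
\]
Therefore
\[
\Delta(U^c_{J\epsilon_n})\le\cC_1(\Theta\setminus\Theta_n)+2\sum_{j\ge J}e^{-Kj^2n\epsilon_n^2/4}=o(e^{-c_0n\epsilon_n^2}),
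\]
and \eqref{eq:basic} proves the first assertion. The second follows by adding $\P_0(\hga\notin\hKn)$.
\end{proof}

\section{A necessary and sufficient condition for iid observations}\label{sec:iff}

\subsection{The criterion}

Let the observations be iid, with densities relative to a non-atomic measure. We identify $\theta$ with its density $p_\theta$, and we write $p^{(N)}$ for the density of $N$ draws from $p$ and $\P_p$ for their law. For a sample of any size, $m_\gamma$ denotes the corresponding marginal likelihood. We work under a sieve assumption.

\medskip\noindent{\bf[S]} $\epsilon_n\to0$, $n\epsilon_n^2\ge\log n$, and for every $K>0$ there are sets $\Theta_n$ with $\log D(\epsilon_n,\Theta_n,h)=O(n\epsilon_n^2)$ and $\cC_1(\Theta\setminus\Theta_n)\le e^{-Kn\epsilon_n^2}$ for large $n$.

\medskip
For $k=1,2$, the next condition says that maximizing the marginal likelihood does not overfit a sample of size $kn$.

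\medskip\noindent{\bf[O$_k$]} For every $K>0$ there is $M$ such that, for large $n$ and all densities $p$,
\[
\P_p\Big(\sup_{\gamma\in\Kn}\log\frac{m_\gamma(X^{(kn)})}{p^{(kn)}(X^{(kn)})}>Mn\epsilon_n^2\Big)\le e^{-Kn\epsilon_n^2}.
\]

By Markov's inequality, [O$_k$] holds when $\log\cC_k(\Theta)=O(n\epsilon_n^2)$. In particular it always holds for a single prior, which is why the fully Bayesian theory has no such condition.

Conditions of prior mass and entropy type are not harmed when prior mass is moved onto the true density. We therefore consider concentration in a form that is stable under this operation. For a density $p_0$ and $B\subset\Theta$, let
\[
\pi^{p_0,B}(\cdot\mid\gamma)=\tfrac12\pi(\cdot\cap B\mid\gamma)+\big\{1-\tfrac12\pi(B\mid\gamma)\big\}\delta_{p_0}.
\]

\noindent{\bf[C]} For every $K>0$ there is $J$ such that, for large $n$, all densities $p_0$ and all $B\subset\Theta$,
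\[
\E_{p_0}\Big[\sup_{\gamma\in\Kn}\pi^{p_0,B}\big(h(p_\theta,p_0)>J\epsilon_n\mid\Data,\gamma\big)\Big]\le e^{-Kn\epsilon_n^2}.
\]

\begin{Th}\label{th:iff}
Assume [S]. Then
\[
\text{[O$_2$]}\ \Longrightarrow\ \text{[C]}\ \Longrightarrow\ \text{[O$_1$]}.
\]
If the model and the family of priors do not depend on $n$ and $\epsilon_{2n}\asymp\epsilon_n$, the three conditions are equivalent. Moreover, [C] implies that the original posterior $\pi(\cdot\mid\Data,\hga)$ concentrates at the Hellinger rate $\epsilon_n$ for every $p_0$ and $\hga$ that satisfy [B1].
\end{Th}

Thus, for a fixed family of priors satisfying [S], every set of hypotheses that yields [C] implies [O$_1$], and [O$_1$] is already enough.

\subsection{Sharpness of the other hypotheses}

\begin{Prop}\label{prop:ex}
For all large $n$ there exist the following models and families of priors. In (a)--(c), every prior gives mass at least $1/2$ to $\theta_0$, so [B1] holds. In (a), (b) and (d), the observations are iid and $D(1/n,\Theta,h)\le2$.
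\begin{itemize}
\item[(a)] Given $R_n\to\infty$ with $R_n\le n/4$, a family with $\cC_2(\Theta)\le e^{2R_n}$ such that, for the MMLE, $\pi(h(p_\theta,p_0)>\frac13\sqrt{R_n/n}\mid\Data,\hga)\to1$ in probability.
\item[(b)] A family with $\cC_1(\Theta)\le2$ and $\pi(\Theta\setminus\{\theta_0\}\mid\gamma)=2^{-n}$ for all $\gamma$, for which an empirical Bayes posterior is inconsistent.
\item[(c)] A model with independent observations and a test of $\theta_0$ against $\Theta\setminus\{\theta_0\}$ with errors at most $2e^{-n}$, and a family with $\cC_2(\Theta)\le4$, such that $\pi(\{\theta_0\}\mid\Data,\hga)\to1/2$ for some $\hga$.
\item[(d)] A family with $\cC_2(\Theta)\le2$ and $\pi(\bar B_n\mid\gamma)\ge1/2$ for all $\gamma$ whenever $n\epsilon_n^2\ge1$, for which an empirical Bayes posterior is inconsistent.
\end{itemize}
\end{Prop}

By (a), the rate in Corollary~\ref{cor:hell} is attained. With $R_n=n/4$, it also shows that the fully Bayesian conditions, imposed uniformly in $\gamma$, do not even imply consistency. By (b), one cannot replace $\cC_2$ by $\cC_1$, nor $\cC_1$ by the largest prior mass in \eqref{eq:sieve}, nor [O$_2$] by [O$_1$] for families depending on $n$. By (c), the tests in (T) cannot be arbitrary tests on the full sample. By (d), assumption [B1] cannot be replaced by a uniform Kullback--Leibler condition.

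\section{Applications to Dirichlet process mixtures with an estimated base measure}\label{sec:DPM}

\subsection{Arbitrary kernels}

Let $X_1,\dots,X_n$ be iid with density $p_0$. Let $f(\cdot\mid z,\sigma)$ be any jointly measurable family of probability densities, with $z$ and $\sigma$ in Polish spaces, and consider the prior
\begin{equation}\label{eq:DPM}
p_{F,\sigma}=\int f(\cdot\mid z,\sigma)\,\dd F(z),\qquad F\sim\DP(\alpha),\quad\sigma\sim\nu\quad\text{independently}.
\end{equation}
The hyperparameter is the pair of measures $\gamma=(\alpha,\nu)$. It includes the total mass of $\alpha$, which we denote by $|\alpha|$. Fix a reference value $\gamma^*=(\alpha_0,\nu_0)$, positive measurable functions $g_n,r_n$ and finite measures $\bar\alpha_n,\bar\nu_n$. Let
\[
\Kn=\{(\alpha,\nu):\ g_n\alpha_0\le\alpha\le\bar\alpha_n,\ \ r_n\nu_0\le\nu\le\bar\nu_n,\ \ |\nu|=1\}
\]
and $\bar\pi_n=\DP(\bar\alpha_n)\otimes\bar\nu_n$.

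\begin{Th}\label{th:DPM}
Let $\epsilon_n\to0$ and $n\epsilon_n^2\ge\log n$. Assume that, for some constants $c,\eta>0$ and large $n$,
\begin{itemize}
\item[(i)] $|\bar\alpha_n|\vee\int g_n^{-\eta}\dd\alpha_0\le cn\epsilon_n^2/\log n$ and $|\bar\nu_n|\vee\int r_n^{-\eta}\dd\nu_0\le e^{cn\epsilon_n^2}$;
\item[(ii)] $\pi(\bar B_n\mid\gamma^*)\ge e^{-cn\epsilon_n^2}$.
\end{itemize}
Assume also that
\begin{itemize}
\item[(iii)] for every $K>0$ there are sets $\Theta_n$ with $\log D(\epsilon_n,\Theta_n,h)=O(n\epsilon_n^2)$ and $\bar\pi_n(\Theta\setminus\Theta_n)\le e^{-Kn\epsilon_n^2}$ for large $n$.
\end{itemize}
Then, for $J$ large enough,
\[
\E_0\Big[\sup_{\gamma\in\Kn}\pi\big(h(p_{F,\sigma},p_0)>J\epsilon_n\mid\Data,\gamma\big)\Big]=o(1).
\]
In particular, the rate $\epsilon_n$ holds for every $\hga$ with $\P_0(\hga\in\Kn)\to1$.
\end{Th}

Conditions (ii) and (iii) are the fully Bayesian ones, each for a single prior, and (i) involves neither the kernel nor $p_0$. For example, suppose that a prior \eqref{eq:DPM} with fixed $(\alpha_0,\nu_0)$ satisfies (ii) and (iii), and that $n\epsilon_n^2$ is at least a positive power of $n$. Then, for any $L>0$, the same rate holds for every data-driven base measure with $n^{-L}\alpha_0\le\hat\alpha\le\alpha_0$, since (i) holds for small $\eta$. Nothing further has to be checked.

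\subsection{Mixtures of Gaussian densities}

Let $f(\cdot\mid z,\sigma)$ be the density of $\Nor(z,\sigma^2)$ on $\R$. Let $\alpha_0$ be a multiple of a Gaussian law and $\nu_0$ an inverse gamma law.

\begin{Cor}\label{cor:gauss}
Assume condition (ii) of Theorem~\ref{th:DPM}, with $\epsilon_n\to0$ and $n\epsilon_n^2\ge n^\tau$ for some $\tau>0$. Let $0\le\tau'<\tau$ and $L\ge1$. The conclusion of Theorem~\ref{th:DPM} holds for the set of all $(\alpha,\nu)$ such that $\nu=\IG(\nu_1,\nu_2)$ with $\nu_1,\nu_2\in[1/L,L]$ and $\alpha$ has a Lebesgue density satisfying
\begin{equation}\label{eq:band}
n^{-L}e^{-Lz^2}\le\alpha'(z)\le\frac{n^{\tau'}}{1+|z|}\,e^{-|z|/n^L},\qquad z\in\R .
\end{equation}
\end{Cor}

For the locally $\beta$-H\"older densities with exponential tails considered by \citet{STG}, condition (ii) is known with $\epsilon_n=n^{-\beta/(2\beta+1)}$ times a power of $\log n$; see also \citet{KRV}. In the ordinary smooth case, Theorem~2 of \citet{DRRS} treats $\alpha=a\Nor(m,s^2)$ with $a$ and $\nu$ fixed, $m$ bounded and $s$ between a constant and a power of $\log n$. It uses moments of the log-likelihood ratio of order greater than $8(2\beta+1)$. Corollary~\ref{cor:gauss} uses two moments. For any $C>0$ and $0<\tau''<\tau$, it covers
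\[
n^{-C}\le a\le n^{\tau''},\qquad 1/C\le s\le n^C,\qquad|m|\le Cs,
\]
because the density of $\Nor(m,s^2)$ is then bounded by a multiple of $s^{-1}e^{-2|z|/s}\le(s+|z|)^{-1}e^{-|z|/s}$. It also covers base measures that belong to no fixed finite-dimensional family. One example, in the spirit of \citet{MBJ}, is $\hat\alpha=\Nor(0,1)+n^{-1}\sum_i\Nor(X_i,\hat s^2)$ with any data-driven bandwidth $\hat s\in[n^{-\tau''},1]$, when $p_0$ has exponential tails.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:prkey}

\subsubsection*{Case (H)}

We omit the conditioning on $x_{<i}$ from the notation. Let $P_{\theta,i}$ denote integration against $p_{\theta,i}$, with indices $0$ and $1$ for $\theta_0$ and $\theta_1$. We use the bounded function of \citet{BB},
\[
\xi_i=\frac{\sqrt{p_{1,i}}-\sqrt{p_{0,i}}}{\sqrt{p_{1,i}}+\sqrt{p_{0,i}}}\in[-1,1],\qquad 0/0=0 .
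\]
With $d_i=h(p_{0,i},p_{1,i})$, it satisfies
\begin{equation}\label{eq:xi}
P_{1,i}\xi_i-P_{0,i}\xi_i=d_i^2,\qquad P_{0,i}\xi_i^2+P_{1,i}\xi_i^2\le d_i^2\le2 .
\end{equation}

Let $u_i=P_{1,i}\xi_i-\xi_i(x_i)\in[-2,2]$. By \eqref{eq:xi}, under $\P_0$ and given the past, $u_i$ has mean $d_i^2$ and second moment at most $d_i^2+d_i^4\le3d_i^2$. Since $(1+s)^{-1}\le1-s+\frac43s^2$ for $s\ge-1/4$,
\[
\E_0\big[(1+u_i/8)^{-1}\mid X_{<i}\big]\le1-\frac{d_i^2}8+\frac{d_i^2}{16}\le e^{-d_i^2/16}.
\]
Write $H^2=H_x^2(\theta_1,\theta_0)=\sum_id_i^2$ and $Z(x)=e^{H^2/16}\prod_i(1+u_i/8)^{-1}$. As $d_i$ depends on the past only, successive conditioning gives $\E_0[Z]\le1$.

Now let $\theta\in B$ and $x\in\Omega_n$. Put $e_i=h(p_{\theta,i},p_{1,i})$ and $v_i=P_{\theta,i}\xi_i-P_{1,i}\xi_i$. We have
\[
p_{\theta,i}-p_{1,i}=(\sqrt{p_{\theta,i}}-\sqrt{p_{1,i}})^2+2\sqrt{p_{1,i}}\,(\sqrt{p_{\theta,i}}-\sqrt{p_{1,i}}),
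\]
so the Cauchy--Schwarz inequality and \eqref{eq:xi} give $|v_i|\le e_i^2+2e_id_i$. By (H), $\sum_i|v_i|\le(\frac1{144}+\frac16)H^2\le\frac3{16}H^2$. Both $1+u_i/8$ and $1+(u_i+v_i)/8$ lie in $[3/4,5/4]$, where the logarithm is $\frac43$-Lipschitz. Hence
\[
\prod_i\Big(1+\frac{u_i+v_i}8\Big)\ge e^{-\sum_i|v_i|/6}\prod_i\Big(1+\frac{u_i}8\Big)\ge\frac{e^{H^2/32}}{Z(x)}\ge\frac{e^{2t}}{Z(x)} .
\]

Take $w_i=\xi_i/8$ in \eqref{eq:W}. Given $x$, the replicates are independent, so
\[
\int W(x,y)\,p_\theta^{(n)}(x,y)\,\dd\mu(y)=p_\theta^{(n)}(x)\prod_i\Big(1+\frac{u_i+v_i}8\Big)\ge\frac{e^{2t}p_\theta^{(n)}(x)}{Z(x)} .
\]
Integrate over $\theta\in B$ against $\pi(\cdot\mid\gamma)/b_n(\gamma)$ and take the supremum over $\gamma$. Since $W$ and $Z$ depend on neither $\theta$ nor $\gamma$, this gives
\[
\int W(x,y)\,\bar m(B;x,y)\,\dd\mu(y)\ge e^{2t}\,\frac{\bar m(B;x)}{Z(x)},\qquad x\in\Omega_n .
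\]
Thus $\int_{\Omega_n}\bar m(B;\cdot)Z^{-1}\dd\mu\le e^{-2t}\cC_2(B)$. By the Cauchy--Schwarz inequality,
\[
\Delta(B)\le\int_{\Omega_n}\sqrt{\bar m(B;\cdot)\,p_0^{(n)}}\,\dd\mu\le\Big(\int_{\Omega_n}\frac{\bar m(B;\cdot)}{Z}\,\dd\mu\Big)^{1/2}(\E_0[Z])^{1/2}\le e^{-t}\cC_2(B)^{1/2}.
\]

\subsubsection*{Case (T)}

We need a special case of the reverse hypercontractive inequality of \citet{Borell}; see also \citet{MORSS}. We include the short proof.

\begin{Lemma}\label{lem:rev}
Let $(s_i,s_i')$, $1\le i\le n$, be independent pairs of symmetric signs with $\E[s_is_i']=1/2$. For all real functions $u,v$ on $\{-1,1\}^n$,
\[
\E[u(s)^2v(s')^2]\ge(\E[u(s)])^2\,(\E[v(s')])^2 .
\]
\end{Lemma}

\begin{proof}
For $n=1$, write $u(s)=u_0+u_1s$ and $v(s')=v_0+v_1s'$. The left-hand side equals
\[
(u_0^2+u_1^2)(v_0^2+v_1^2)+2u_0u_1v_0v_1=u_0^2v_0^2+(u_0v_1+u_1v_0)^2+u_1^2v_1^2\ge u_0^2v_0^2 .
\]
For general $n$, apply this to the last pair, given the others. This replaces $u$ and $v$ by their averages over the last coordinate, and induction concludes.
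\end{proof}

Fix $x,y$ and $a>0$. For $s\in\{-1,1\}^n$, let $x^s_i=x_i$ if $s_i=1$ and $x_i^s=y_i$ otherwise. Then $(x^s,x^{-s})$ runs over the pairs obtained from $(x,y)$ by exchanging coordinates. Let
\[
A=\{s:\ \phi(x^s)\le a,\ \phi(x^{-s})\ge1-a\},\qquad\rho=2^{-n}\#A .
\]
We claim that $\rho\le(2a)^{1/3}$. Draw $I\subset\{1,\dots,n\}$ and $s$ uniformly and independently. Let $s'$ agree with $s$ on $I$ and consist of fresh independent signs elsewhere. Lemma~\ref{lem:rev} applies to $(s,s')$, and $I$ is independent of $s$ and also independent of $s'$. Since $x^s_I=x^{s'}_I$, we have $1=\phi_I(x_I^s)+\{1-\phi_I(x_I^{s'})\}$. Therefore
\[
\rho^4\le\P(s\in A,\ -s'\in A)\le\E[\ind_A(s)\,\phi(x^s)]+\E[\ind_A(-s')\{1-\phi(x^{s'})\}]\le2a\rho,
\]
which proves the claim.

The measure $\bar m(B;x,y)\,\dd\mu(x)\dd\mu(y)$ is invariant under the exchanges. Averaging over them and using \eqref{eq:capind}, we get
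\begin{equation}\label{eq:swap}
\iint\ind\{\phi(x)\le a,\ \phi(y)\ge1-a\}\,\bar m(B;x,y)\,\dd\mu(x)\dd\mu(y)\le(2a)^{1/3}\,\cC_2(B).
\end{equation}
We always have $\Delta(B)\le\min\{1,\cC_2(B)\}\le\cC_2(B)^{1/2}$, so we may assume $e^{-2t}\le1/2$. Choose $a=e^{-6t}$. By Markov's inequality, $\P_0(\phi>a)\le e^{-2t}$ and $\P_\theta(\phi\ge1-a)\ge1/2$ for all $\theta\in B$. The second bound implies that, for each $x$,
\[
\int\ind\{\phi(y)\ge1-a\}\,\bar m(B;x,y)\,\dd\mu(y)\ge\tfrac12\,\bar m(B;x).
\]
Together with \eqref{eq:swap}, this yields
\[
\Delta(B)\le\P_0(\phi>a)+\int_{\{\phi\le a\}}\bar m(B;\cdot)\,\dd\mu\le e^{-2t}\{1+3\,\cC_2(B)\}.
\]
Multiplying by $\Delta(B)\le\min\{1,\cC_2(B)\}$ gives $\Delta(B)^2\le4e^{-2t}\cC_2(B)$. \qed

\subsection{Proofs of Corollaries~\ref{cor:hell} and~\ref{cor:mle}}

Let $r\ge13\epsilon$. An $h_n$-ball of radius $\epsilon$ that meets $U_r^c$ has its center at distance at least $12r/13\ge12\epsilon$ from $\theta_0$. It therefore satisfies (H) with $t=nr^2/76$. By Proposition~\ref{prop:key}, for every $B\subset\Theta$,
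\begin{equation}\label{eq:ent}
\Delta(B\cap U_r^c)\le2\,D(\epsilon,B,h_n)\,\cC_2(B)^{1/2}\,e^{-nr^2/76}.
\end{equation}
Corollary~\ref{cor:hell} follows from \eqref{eq:basic}, \eqref{eq:sieve} and \eqref{eq:ent} with $B=\Theta_n$, $\epsilon=\epsilon_n$ and $r=J\bar\epsilon_n$.

For Corollary~\ref{cor:mle}, take $\Kn=\Theta$ and $\pi(\cdot\mid\gamma)=\delta_\gamma$. Then $S\ge1$ and, by \eqref{eq:capind}, $\cC_2(\Theta)\le S^2$. Define $\epsilon$ by $n\epsilon^2=2\log(4S)$. If $\theta_1,\dots,\theta_N$ are pairwise more than $\epsilon$ apart, the Hellinger affinity of any two of their likelihoods is at most $e^{-n\epsilon^2/2}=1/(4S)$. Hence
\[
S\ge\int\max_jp^{(n)}_{\theta_j}\,\dd\mu\ge N-\sum_{j<l}\int\min\{p^{(n)}_{\theta_j},p^{(n)}_{\theta_l}\}\,\dd\mu\ge N\Big(1-\frac N{8S}\Big).
\]
This is false for $N=\lfloor4S\rfloor\ge3S$, so $D(\epsilon,\Theta,h_n)\le4S$. On the event $h_n(\hat\theta,\theta_0)>r$ we have $\bar m(U_r^c;\Data)\ge p_0^{(n)}(\Data)$. For $r\ge13\epsilon$, this event therefore has probability at most $\Delta(U_r^c)\le8S^2e^{-nr^2/76}$. The choice $nr^2=338\log(4S)+76t$ satisfies $r\ge13\epsilon$ and makes the bound at most $e^{-t}$. \qed

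\subsection{Proof of Theorem~\ref{th:iff}}

Write $\Delta_p$ for $\Delta$ when the true density is $p$, and let $V_{p,J}=\{\theta:h(p_\theta,p)>J\epsilon_n\}$.

\paragraph{A reformulation of [C].}
Let $\Lambda_\gamma=m_\gamma(V_{p_0,J};\Data)/p_0^{(n)}(\Data)$. The weight of $\delta_{p_0}$ in the definition of $\pi^{p_0,B}$ lies in $[1/2,1]$. So the posterior probability in [C] is at most $\min\{1,\Lambda_\gamma\}$ for every $B$. For $B=V_{p_0,J}$ it is at least $\Lambda_\gamma/(\Lambda_\gamma+2)\ge\frac13\min\{1,\Lambda_\gamma\}$. Hence [C] is equivalent to the following statement: for every $K$ there is $J$ such that, for large $n$,
\begin{equation}\label{eq:C}
\sup_p\Delta_p(V_{p,J})\le e^{-Kn\epsilon_n^2}.
\end{equation}
Together with \eqref{eq:basic}, this proves the last assertion of the theorem.

\paragraph{[O$_2$] implies [C].}
Given $K$, use [S] to choose $\Theta_n$ and $C$ with $\cC_1(\Theta\setminus\Theta_n)\le e^{-(K+1)n\epsilon_n^2}$ and $D(\epsilon_n,\Theta_n,h)\le e^{Cn\epsilon_n^2}$. Let $M$ be given by [O$_2$] for the constant $K'=K+C+5$. Fix $p_0$ and $J>1$. Let $B$ be one of the covering balls that meet $V_{p_0,J}$, and let $p_1$ be its center, so that $h(p_0,p_1)\ge(J-1)\epsilon_n$. We bound from both sides
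\[
T=\iint\min\{\bar m(\Theta;x,y),\ p_0^{(n)}(x)\,p_1^{(n)}(y)\}\,\dd\mu(x)\dd\mu(y).
\]

For $\theta\in B$ and $\epsilon_n\le1$, Le Cam's inequality $\int\min\{f,g\}\ge\frac12(\int\sqrt{fg})^2$ gives
\[
\int\min\{p_\theta^{(n)},p_1^{(n)}\}\,\dd\mu\ge\tfrac12(1-\epsilon_n^2/2)^{2n}\ge\tfrac12e^{-2n\epsilon_n^2}.
\]
By concavity, the same bound holds with any mixture $G$ of the $p_\theta^{(n)}$, $\theta\in B$, in place of $p_\theta^{(n)}$. For each $x$ and $\gamma$ we have $\bar m(\Theta;x,y)\ge m_\gamma(B;x)G(y)$ for such a mixture, which depends on $(x,\gamma)$. Use $\min\{ab,a'b'\}\ge\min\{a,a'\}\min\{b,b'\}$, integrate over $y$, take the supremum over $\gamma$, and integrate over $x$. We obtain
\begin{equation}\label{eq:Tlow}
T\ge\tfrac12e^{-2n\epsilon_n^2}\Delta_{p_0}(B).
\end{equation}

For the upper bound, let $q=(p_0+p_1)/2$ and $E=\{(x,y):\bar m(\Theta;x,y)>e^{Mn\epsilon_n^2}q^{(2n)}(x,y)\}$. This set is invariant under all permutations of the $2n$ coordinates. Expand $q^{(2n)}$ and keep the terms with exactly $n$ factors $p_0$. As $\binom{2n}n4^{-n}\ge1/(2n+1)$, we get
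\[
\iint_Ep_0^{(n)}(x)\,p_1^{(n)}(y)\,\dd\mu(x)\dd\mu(y)\le(2n+1)\,\P_q(E)\le(2n+1)e^{-K'n\epsilon_n^2}.
\]
On $E^c$, bound the minimum in $T$ by the geometric mean. The contribution of $E^c$ is then at most
\[
e^{Mn\epsilon_n^2/2}\,e^{-n\{h^2(q,p_0)+h^2(q,p_1)\}/2}\le e^{Mn\epsilon_n^2/2-nh^2(p_0,p_1)/4}.
\]
Combining these bounds with \eqref{eq:Tlow} and summing over the balls,
\[
\Delta_{p_0}(V_{p_0,J})\le e^{-(K+1)n\epsilon_n^2}+2e^{(C+2)n\epsilon_n^2}\Big\{(2n+1)e^{-K'n\epsilon_n^2}+e^{\{M/2-(J-1)^2/4\}n\epsilon_n^2}\Big\}.
\]
Since $n\epsilon_n^2\ge\log n$, this gives \eqref{eq:C} for $J$ large enough.

\paragraph{[C] implies [O$_1$].}
Given $K$, let $J$ be as in \eqref{eq:C}. Put $M=25J^2$ and $\delta=5J\epsilon_n$, and let $n$ be so large that $\delta<1$. Fix a density $p$ and let $B=\Theta\setminus V_{p,J}$. First,
\begin{equation}\label{eq:far}
\P_p\big(\bar m(V_{p,J};\Data)>p^{(n)}(\Data)\big)\le\Delta_p(V_{p,J})\le e^{-Kn\epsilon_n^2}.
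\end{equation}

It remains to control $A=\{x:\bar m(B;x)>e^{Mn\epsilon_n^2}p^{(n)}(x)\}$. We do so by moving the truth away from $B$ along a hypercube of perturbations. Split the space of one observation into $N$ cells of probability $1/N$ under $p$, and each cell into two halves of equal probability. For $\omega\in\{-1,1\}^N$, let $g_\omega$ equal $\omega_l$ on the first half of cell $l$ and $-\omega_l$ on the second, and let $p_\omega=p(1+\delta g_\omega)$. Then
\[
h^2(p,p_\omega)=2-\sqrt{1+\delta}-\sqrt{1-\delta}\ge\delta^2/4,
\]
so $B\subset V_{p_\omega,J}$ and $\Delta_{p_\omega}(B)\le e^{-Kn\epsilon_n^2}$ for every $\omega$.

Let $A'$ be the set of $x\in A$ whose coordinates fall in distinct cells, and let $\omega$ be uniform. For $x\in A'$, the variable $Z=\prod_i\{1+\delta g_\omega(x_i)\}$ has mean $1$ and second moment $(1+\delta^2)^n\le e^{Mn\epsilon_n^2}$. The inequality $\min\{Z,u\}\ge Z-Z^2/(4u)$ gives $\E_\omega[\min\{Z,e^{Mn\epsilon_n^2}\}]\ge3/4$. Hence
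\[
e^{-Kn\epsilon_n^2}\ge\E_\omega[\Delta_{p_\omega}(B)]\ge\int_{A'}p^{(n)}\,\E_\omega\big[\min\{Z,e^{Mn\epsilon_n^2}\}\big]\,\dd\mu\ge\frac34\Big(\P_p(A)-\frac{n^2}N\Big).
\]
Let $N\to\infty$ and add \eqref{eq:far}. This gives
\[
\P_p\big(\bar m(\Theta;\Data)>(1+e^{Mn\epsilon_n^2})\,p^{(n)}(\Data)\big)\le\tfrac73e^{-Kn\epsilon_n^2},
\]
which proves [O$_1$] because $K$ is arbitrary.

Finally, for a family that does not depend on $n$, condition [O$_1$] at sample size $2n$ is [O$_2$] with $2n\epsilon_{2n}^2$ in place of $n\epsilon_n^2$. When $\epsilon_{2n}\asymp\epsilon_n$ this only changes the constants. \qed

\subsection{Proof of Theorem~\ref{th:DPM} on Dirichlet process mixtures}

Dirichlet processes with different base measures are typically mutually singular, but their marginal likelihoods can be compared. Let $A_n=cn\epsilon_n^2/\log n$, so that $n^{A_n}=e^{cn\epsilon_n^2}$ and $A_n\le n$ for large $n$.

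\paragraph{Lower bound on the marginal likelihoods.}
For finite measures $\alpha$ and $\nu$, let
\[
Z(\alpha,\nu)=\frac1{(n-1)!}\int\sum_{\mathcal P}\prod_{C\in\mathcal P}\Big\{(\#C-1)!\int\prod_{i\in C}f(X_i\mid z,\sigma)\,\dd\alpha(z)\Big\}\dd\nu(\sigma),
\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,n\}$. The moment formula for the Dirichlet process \citep{Antoniak,Lo} states that, when $|\nu|=1$,
\begin{equation}\label{eq:Lo}
Z(\alpha,\nu)=\lambda(|\alpha|)\,m_{(\alpha,\nu)}(\Data),\qquad\lambda(a)=a\prod_{i=1}^{n-1}\Big(1+\frac ai\Big).
\end{equation}
For $n\ge3$ we have $a\le\lambda(a)\le e^{a(2+\log n)}\le n^{3a}$.

The function $Z$ is increasing in both arguments. Moreover, $Z(\alpha_0,\nu_0)$ is the total mass of a positive measure on the triples $(\sigma,\mathcal P,(z_C)_{C\in\mathcal P})$. For each real $u$, the integral of $\{r_n(\sigma)\prod_Cg_n(z_C)\}^u$ against this measure is $Z(g_n^u\alpha_0,r_n^u\nu_0)$. By H\"older's inequality this integral is log-convex in $u$. So, for all $(\alpha,\nu)\in\Kn$,
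\begin{equation}\label{eq:holder}
Z(\alpha,\nu)\ge Z(g_n\alpha_0,r_n\nu_0)\ge Z(\alpha_0,\nu_0)^{1+1/\eta}\;Z(g_n^{-\eta}\alpha_0,r_n^{-\eta}\nu_0)^{-1/\eta}.
\end{equation}
By \eqref{eq:Lo} and (i), $\E_0[Z(g_n^{-\eta}\alpha_0,r_n^{-\eta}\nu_0)/p_0^{(n)}(\Data)]\le e^{4cn\epsilon_n^2}$. Markov's inequality, together with \eqref{eq:GV} and (ii), shows that with probability tending to one
\[
Z(g_n^{-\eta}\alpha_0,r_n^{-\eta}\nu_0)\le e^{(4c+1)n\epsilon_n^2}p_0^{(n)}(\Data),\qquad Z(\alpha_0,\nu_0)\ge|\alpha_0|\,e^{-(c+2)n\epsilon_n^2}p_0^{(n)}(\Data).
\]
Insert these bounds in \eqref{eq:holder} and use $\lambda(|\alpha|)\le e^{3cn\epsilon_n^2}$. For a constant $c_0$ depending only on $c$ and $\eta$, we obtain
\begin{equation}\label{eq:allK}
\P_0(\hKn=\Kn)\to1 .
\end{equation}

\paragraph{Upper bound on the capacities.}
Let $B,B'$ be sets such that $((1-u)F+uF',\sigma)\in B'$ whenever $(F,\sigma)\in B$, $0\le u\le1/n$ and $F'$ is a probability measure. We show that, for a constant $c_1$ depending only on $c$ and $\eta$, and for large $n$,
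\begin{equation}\label{eq:capDP}
\cC_2(B)\le e^{c_1n\epsilon_n^2}\,\bar\pi_n(B').
\end{equation}

Let $\gamma=(\alpha,\nu)\in\Kn$, $a=|\alpha|$ and $A=|\bar\alpha_n|$. H\"older's inequality and (i) give
\begin{equation}\label{eq:mass}
|\alpha_0|^{1+1/\eta}A_n^{-1/\eta}\le a\le A\le A_n .
\end{equation}
Suppose first that $a<A$. Let $F\sim\DP(\alpha)$, $F'\sim\DP(\bar\alpha_n-\alpha)$ and $U\sim\mathrm{Beta}(A-a,a)$ be independent. By the additivity of gamma processes, $\bar F=(1-U)F+UF'$ has law $\DP(\bar\alpha_n)$. For $s\le1/n\le1/2$ we have $(1-s)^{a-1}\ge n^{-a}$, so
\[
\P(U\le1/n)\ge\frac{\Gamma(A)\,n^{-A}}{\Gamma(a)\Gamma(A-a+1)}=\frac aA\,\frac{\Gamma(A+1)\,n^{-A}}{\Gamma(a+1)\Gamma(A-a+1)}\ge\frac aA\,n^{-A}.
\]
The last step holds because $s\mapsto\log\Gamma(1+s)$ is convex and vanishes at $0$, hence is superadditive. If $a=A$, then $\alpha=\bar\alpha_n$, and the same bound holds with $U=0$.

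On the event $\{U\le1/n\}$ we have $p_{\bar F,\sigma}\ge(1-1/n)p_{F,\sigma}$, and $(F,\sigma)\in B$ implies $(\bar F,\sigma)\in B'$. Since $(1-1/n)^{2n}\ge1/16$ and $\nu\le\bar\nu_n$, it follows that, for all $x,y$,
\[
\int_Bp_\theta^{(n)}(x,y)\,\dd\pi(\theta\mid\gamma)\le16\,\frac Aa\,n^A\int_{B'}p_\theta^{(n)}(x,y)\,\dd\bar\pi_n(\theta).
\]
By \eqref{eq:mass} and $n\epsilon_n^2\ge\log n$, the factor in front is at most $e^{c_1n\epsilon_n^2}$, uniformly in $\gamma$. Taking the supremum over $\gamma$ and integrating proves \eqref{eq:capDP}.

\paragraph{Conclusion.}
Take $\Theta_n$ from (iii) with $K=c_0+c_1+1$, and a minimal covering of it by balls of radius $\epsilon_n$. Let $\Theta_n'$ be the union of the concentric balls of radius $2\epsilon_n$. Replacing $F$ by $(1-u)F+uF'$ with $u\le1/n$ moves $p_{F,\sigma}$ by at most $2/n$ in $\mathbb L_1$, hence by at most $\sqrt{2/n}\le\epsilon_n$ in Hellinger distance. So \eqref{eq:capDP} applies with $B=\Theta\setminus\Theta_n'$ and $B'=\Theta\setminus\Theta_n$, and also with $B=B'=\Theta$. It gives
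\[
\cC_1(\Theta\setminus\Theta_n')\le e^{-(c_0+1)n\epsilon_n^2},\qquad\cC_2(\Theta_n')\le e^{(c+c_1)n\epsilon_n^2}.
\]
The theorem follows from \eqref{eq:allK}, \eqref{eq:basic} and \eqref{eq:ent} with $B=\Theta_n'$, $\epsilon=2\epsilon_n$ and $r=J\epsilon_n$. \qed

\subsection{Proof of Corollary~\ref{cor:gauss} on mixtures of Gaussian densities}

Let $g_n\alpha_0$ and $\bar\alpha_n$ have as densities the two bounds in \eqref{eq:band}. Then $A=|\bar\alpha_n|\asymp n^{\tau'}\log n$, and $\int g_n^{-\eta}\dd\alpha_0=O(n^{L\eta})$ for small $\eta$. There is a constant $C$ such that all the admissible $\nu$ lie between $r_n\nu_0=C^{-1}\IG(L,2L)$ and $\bar\nu_n=C\,\IG(1/L,1/(2L))$. Here $r_n$ does not depend on $n$, and $\int r_n^{-\eta}\dd\nu_0<\infty$ for small $\eta$. So (i) holds for a small enough $\eta<\tau/L$.

For (iii) we use a sieve of the type introduced by \citet{STG}. Let $N=\lceil K_1n\epsilon_n^2/\log n\rceil$ with $K_1\ge1$. Let $\Theta_n$ be the set of $(F,\sigma)$ such that $1/n\le\sigma\le e^n$ and $F$ gives mass at least $1-n^{-2}$ to a set of at most $N$ points of $[-n^{L+1},n^{L+1}]$. The $\mathbb L_1$-distance between $\Nor(z,\sigma^2)$ and $\Nor(z',\sigma'^2)$ is $O(|z-z'|/\sigma+|\log(\sigma/\sigma')|)$. Discard the remaining mass of $F$, round the $N$ locations, the $N$ weights and $\log\sigma$ to multiples of $n^{-3}$, and renormalize. Since $N\le n$, this changes $p_{F,\sigma}$ by $O(n^{-2})$ in $\mathbb L_1$ and leaves $n^{O(N)}$ possible values. Hence $\log D(\epsilon_n,\Theta_n,h)=O(n\epsilon_n^2)$.

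In the stick-breaking representation of $\DP(\bar\alpha_n)$, minus the logarithm of the mass left after $N$ atoms is a sum of $N$ independent exponential variables with rate $A$. It is smaller than $2\log n$ with probability at most $(2A\log n)^N/N!$. Therefore
\[
\bar\pi_n(\Theta\setminus\Theta_n)\le\bar\nu_n([1/n,e^n]^c)+CN\,\frac{\bar\alpha_n(|z|>n^{L+1})}A+C\Big(\frac{2eA\log n}N\Big)^N .
\]
The first two terms are exponentially small in $n$. For large $n$, the third is at most $Cn^{-(\tau-\tau')N/2}\le Ce^{-K_1(\tau-\tau')n\epsilon_n^2/2}$. As $K_1$ is arbitrary, (iii) holds and Theorem~\ref{th:DPM} applies. \qed

\appendix
\section{Additional proofs}

\subsection{Proof of Proposition~\ref{prop:ex}}

As in the classical examples of inconsistent maximum likelihood \citep{Bahadur}, we modify a density on a very small set that the data can locate. Let $p_0$ be the uniform density on $[0,1]$. Let $q_\delta$ equal $1+\delta$ on $[0,1/2]$ and $1-\delta$ on $(1/2,1]$, so that $h(q_\delta,p_0)\ge\delta/2$. For a vector $\gamma$ with coordinates in $[0,1]$, let $E_\gamma=[0,1]\cap\bigcup_i[\gamma_i-e^{-n},\gamma_i+e^{-n}]$. In each example $\Theta$ consists of $p_0$ and the densities charged by the priors. The bound on $D(1/n,\Theta,h)$ holds because $E_\gamma$ has exponentially small measure.

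\medskip\noindent(a) Let $\Kn=[0,1]^n$, $\delta^2=R_n/n$ and $p_\gamma=z_\gamma^{-1}q_\delta\exp(\delta^2\ind_{E_\gamma})$. The normalizing constant satisfies $1\le z_\gamma\le1+ne^{-n}$. Let $\pi(\cdot\mid\gamma)$ give mass $1/2$ to each of $p_0$ and $p_\gamma$. Since $p_\gamma\le e^{\delta^2}q_\delta$, we have $\cC_2(\Theta)\le e^{2R_n}$.

An MMLE exists by upper semicontinuity, and it does at least as well as $\gamma=\Data$. Under $p_0$, the variable $\log q_\delta(X_1)$ has mean $\frac12\log(1-\delta^2)\ge-\frac23\delta^2$ and variance $O(\delta^2)$. Hence
\[
\log p^{(n)}_{\hga}(\Data)\ge R_n+\sum_i\log q_\delta(X_i)-n^2e^{-n}\ge\frac{R_n}3-O_P(\sqrt{R_n}),
\]
which tends to infinity. So the posterior mass of $p_{\hga}$ tends to one, while $h(p_{\hga},p_0)\ge\delta/2-1/n>\delta/3$.

\medskip\noindent(b) Let $\Kn=[0,1]^n$, and let $p_\gamma$ be uniform on $[0,1/2]\cup E_\gamma$. Let $\pi(\cdot\mid\gamma)$ give mass $2^{-n}$ to $p_\gamma$ and the rest to $p_0$. As $p_\gamma\le2$, we have $m_\gamma\le2$ on $[0,1]^n$, so $\cC_1(\Theta)\le2$. For $\hga=\Data$,
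\[
(1+4ne^{-n})^{-n}\le2^{-n}p_{\hga}^{(n)}(\Data)\le1 .
\]
Hence the posterior mass of $p_{\hga}$ tends to $1/2$, while $h(p_{\hga},p_0)$ is bounded away from zero.

\medskip\noindent(c) Let $X_1\in[0,2]$, and let $X_2,\dots,X_n$ have a law that does not depend on the parameter. Let $\Kn=[0,1]$. The density of $X_1$ is $p_0$ or the uniform density $p_\gamma$ on $E_\gamma\cup(1,2]$, each with prior mass $1/2$. The test $\ind\{X_1>1\}$ has errors $0$ and at most $2e^{-n}$. All these densities are bounded by $1$ on $[0,2]$, so $\cC_2(\Theta)\le4$. For $\hga=X_1$, the likelihood ratio $p_{\hga}(X_1)/p_0(X_1)$ tends to $1$.

\medskip\noindent(d) Let $\Kn=[0,1]$, and let $p_\gamma$ be proportional to $\exp(-n\ind_{E_\gamma})$ on $[0,1]$. Let $\pi(\cdot\mid\gamma)$ give mass $1/2$ to each of $p_\gamma$ and $q_{1/2}$. Every moment of $\log(p_0/p_\gamma)(X_1)$ is exponentially small, uniformly in $\gamma$, so $p_\gamma\in\bar B_n$. Since $p_\gamma\le(1-2e^{-n})^{-1}$, we have $\cC_2(\Theta)\le2$. For $\hga=X_1$, the likelihood of $p_{\hga}$ is at most $2e^{-n}$ and that of $q_{1/2}$ is at least $2^{-n}$. The posterior therefore concentrates on $q_{1/2}$. \qed

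\end{document}
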